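\documentclass[aps,pre,twocolumn,a4paper]{revtex4}
\usepackage{amsmath}
\newcommand{\ra}{\rho_{\text a}}

\begin{document}

\title{Scaling behavior of the conserved threshold transfer process beyond mean-field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the steady state scaling behavior of the universality class of the conserved threshold transfer process in a field $h$ conjugated to the order parameter. In the interface representation the field becomes a memory kernel, whose functional renormalization we derive and solve at one loop. This yields the universal equation of state to first order in $\epsilon=4-D$ and the susceptibility amplitude ratio $1-0.228\,\epsilon$. At the critical density in four dimensions the order parameter vanishes as $h^{1/2}|\ln h|^{5/18}$ and its fluctuations diverge as $|\ln h|^{1/9}$. The retarded friction that distinguishes this class from ordinary depinning is irrelevant, with an unusually small correction exponent $\omega\approx0.11\,\epsilon$. Above four dimensions the scaling function of the fluctuations is not universal.
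\end{abstract}

\maketitle

\section{Introduction}

Universality classes of absorbing phase transitions are characterized by their scaling functions as well as by their exponents. For directed percolation both are under analytical control: the equation of state is known in an $\epsilon$-expansion~\cite{JKO}, and so are the logarithmic corrections at the upper critical dimension $D_{\text c}=4$~\cite{JS04}. Less is known about transitions with a conserved density, which form the Manna class. Its members include the conserved threshold transfer process (CTTP) and the conserved lattice gas (CLG)~\cite{ROSSI}. L\"ubeck measured the order parameter of the CTTP and its fluctuations in an external field for $D=1,\dots,6$~\cite{CTTP}. The exponents agreed with those of the CLG~\cite{CLG}, but the powers of the logarithms in $D=4$ did not. L\"ubeck and Heger later fitted several models with common powers and measured the universal scaling functions~\cite{LH1,REVIEW}. To our knowledge these functions have been calculated only in mean-field theory~\cite{MF,REVIEW}.

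The theory at zero field is more advanced. Le Doussal and Wiese mapped the Langevin equations of the class onto an interface in a random medium~\cite{LDW}. The exponents then follow from the functional renormalization group of depinning~\cite{NSTL,NF,LDWC,WIESE}; see~\cite{MA} for a different approach. The logarithmic correction to the zero-field velocity is also known for depinning~\cite{FS}. In general the mapping produces an additional retarded friction. This term was argued to be irrelevant in~\cite{LDW} and redundant in~\cite{JS16}, and neither work calculated its flow.

In this work we renormalize both the external field and the retarded friction. We obtain the equation of state to first order in $\epsilon$, the leading logarithms of the order parameter and of its fluctuations in $D=4$, and the exponent of the slowest correction. The derivations are those of perturbative renormalization and are not mathematical proofs for the lattice model. We make the standard assumptions that the CTTP is described by the Langevin equations below and that they flow to the depinning fixed point, whose stability against the new terms we verify locally. Decimal values come from quadratures done by hand, with the input listed in Table~\ref{tab:functions}.

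\section{Model and scaling behavior}

In the CTTP a site of a $D$-dimensional lattice holds at most two particles. Doubly occupied sites are active and pass their particles to randomly chosen neighbors that have room for them. The density $\ra$ of active sites is the order parameter, and the field $h$ creates activity without changing the particle density $\rho$. With $\delta\rho=\rho/\rho_{\text c}-1$ one has $\ra\sim\delta\rho^{\beta}$ for $h=0$ and $\ra\sim h^{\beta/\sigma}$ for $\delta\rho=0$. The susceptibility is $\chi=\partial\ra/\partial h$. The fluctuations $\Delta\ra$ are $L^D$ times the variance of the spatially averaged activity in a system of size $L$.

In suitable units the local activity $\psi({\bf x},t)$ and the local density $n({\bf x},t)$ obey~\cite{ROSSI,LDW,JS16}
\begin{align}
\partial_t\psi&=\nabla^2\psi+\kappa(n-n_0)\psi-\mu\psi^2+h+\sqrt{2\kappa\Delta_0\psi}\;\xi,\nonumber\\
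\partial_t n&=\nabla^2\psi ,
\label{eq:langevin}
\end{align}
where $\xi$ is a unit white noise. We apply the transformation of~\cite{LDW}, keeping the field. Put $\psi=\dot u$, so that $n=\rho+\nabla^2u$, and let ${\cal F}=\psi-n+n_0$. Then
\[
\partial_t{\cal F}=-\kappa\dot u{\cal F}-(\mu-\kappa)\dot u^2+h+\sqrt{2\kappa\Delta_0\dot u}\;\xi .
\]
This linear equation has the integrating factor $e^{\kappa u}$. Since $u$ increases with $t$, the noise gives an Ornstein-Uhlenbeck process $F({\bf x},u)$ in the variable $u$. With $f=\rho-n_0$ and $w=u({\bf x},t)-u({\bf x},t')$ we get in the steady state
\begin{align}
\eta\,\dot u_t={}&\nabla^2u_t+f+F({\bf x},u_t)\nonumber\\
&+\int_{-\infty}^t dt'\,\big[H(w)-\dot u_{t'}^2\,G(w)\big].
\label{eq:interface}
\end{align}
The force $F$ is Gaussian with covariance $\delta({\bf x}-{\bf x}')\Delta(u-u')$. The bare values are $\eta=1$ and
\begin{equation}
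\Delta=\Delta_0e^{-\kappa|w|},\quad H=he^{-\kappa w},\quad G=(\mu-\kappa)e^{-\kappa w}.
\label{eq:bare}
\end{equation}
Thus the field is a force that builds up while the interface rests and is forgotten when it moves. The kernel $G$ is the retarded friction.

Equation~(\ref{eq:interface}) implies an exact sum rule for arbitrary kernels. Multiply it by $\dot u$ and average over space and a long time $T$. The elastic term is a total derivative, and the random force gives $T^{-1}\!\int F\,du\to0$. In the memory terms we use $\dot u_t\,dt=dw$. Writing $v=\langle\dot u\rangle=\ra$ we obtain
\begin{equation}
\bar\eta\,\langle\dot u^2\rangle=fv+\int_0^\infty\! H\,dw,\qquad \bar\eta=\eta+\int_0^\infty\! G\,dw .
\label{eq:sumrule}
\end{equation}
The one-loop equation of state therefore requires only the lowest order of the local variance of $\dot u$.

\section{Renormalization of the field and of the friction}
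\label{sec:rg}

We lower the momentum cutoff from $\Lambda_0$ to $\Lambda=\Lambda_0e^{-\ell}$ and use the flow parameter
\begin{equation}
s=\int_{\Lambda<q<\Lambda_0}\frac{d^Dq}{(2\pi)^D}\,\frac1{q^4}.
\end{equation}
For large $\ell$ it grows as $e^{\epsilon\ell}$ if $D<4$, grows as $\ell$ if $D=4$, and saturates if $D>4$. Without memory terms the one-loop equations are~\cite{NSTL,NF}
\begin{equation}
\partial_s\Delta=-\tfrac12\partial_w^2[\Delta-\Delta(0)]^2,\qquad
\partial_s\eta=-\Delta''(0^+)\,\eta .
\label{eq:known}
\end{equation}
The elasticity and the distance $\delta f=f-f_{\text c}\propto\delta\rho$ from the threshold are not renormalized. The attractive solution for short-range $\Delta$ with positive integral is~\cite{NF,LDWC}
\begin{equation}
\Delta=\frac{W^2}{3s}\,y\Big(\frac{|w|}W\Big),\quad W\propto s^{1/3},\quad\eta\propto s^{-2/9}.
\label{eq:fp}
\end{equation}
Here $y(z)\le1$ solves $y-\ln y=1+z^2/2$, so that
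\begin{equation}
(1-y)y'=-zy,\qquad y=1-z+\frac{z^2}3-\frac{z^3}{36}+\dots
\label{eq:y}
\end{equation}

Now let ${\cal O}$ be one of the two memory terms. Replace $u$ by $u+\phi$, where $\phi$ contains the modes of the momentum shell, and let ${\cal O}^{(n)}$ be the part of order $\phi^n$. At one loop and to first order in ${\cal O}$, the force changes by
\begin{equation}
\delta{\cal O}=\int_{\rm shell}\Big[q^{-2}\langle F'(u_t)\,{\cal O}^{(1)}\rangle+\langle{\cal O}^{(2)}\rangle\Big].
\label{eq:oneloop}
\end{equation}
The first term is the change of the pinning force caused by the displacement ${\cal O}^{(1)}/q^2$. The shell modes follow the force, $\phi\simeq F/q^2$, so for $t'<t$
\begin{align}
\int_{\rm shell}q^{-2}\langle F'(u_t)\phi_{t'}\rangle&=\Delta'(w)\,ds,\nonumber\\
\int_{\rm shell}\langle\phi_t\phi_{t'}\rangle&=\Delta(w)\,ds .
\label{eq:contr}
\end{align}
Because $\phi$ lags slightly behind $F$, the first line gives $\Delta'(0^+)\equiv-\Delta_1$ at $t'=t$.

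We start with the field. In this case
\begin{align*}
{\cal O}^{(1)}&=\int dt'\,H'(w)(\phi_t-\phi_{t'}),\\
{\cal O}^{(2)}&=\tfrac12\int dt'\,H''(w)(\phi_t-\phi_{t'})^2 .
\end{align*}
Equations~(\ref{eq:oneloop}) and (\ref{eq:contr}) give a term of the original form, with
\begin{equation}
\partial_sH=[\Delta(0)-\Delta]H''-[\Delta_1+\Delta']H' .
\label{eq:Hflow}
\end{equation}
A second insertion of $H$, or an insertion into the flow of $\Delta$ or $\eta$, costs a further factor $q^{-2}$ and needs no renormalization. Both coefficients in Eq.~(\ref{eq:Hflow}) vanish at $w=0$, so $H(0)=h$ is conserved.

On the solution~(\ref{eq:fp}), in the variables $z=w/W$ and $\tau=\ln W$, the flow reads
\begin{equation}
\partial_\tau H=[(1-y)H']'+(z-1)H' .
\label{eq:Hscaled}
\end{equation}
A stationary solution $H^*=h\int_z^\infty P$ requires $[(1-y)P]'=(1-z)P$. Using Eq.~(\ref{eq:y}) one finds
\begin{equation}
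P(z)=-C\,y'(z)\exp\int_0^z\!dz'\Big[\frac1{1-y(z')}-\frac1{z'}\Big],
\label{eq:P}
\end{equation}
where $C\approx0.700$ is fixed by $\int_0^\infty P=1$. Integrating the differential equation gives $\int_0^\infty zP=1$, that is,
\begin{equation}
\int_0^\infty H^*\,dw=hW .
\label{eq:Hint}
\end{equation}

This solution attracts every bounded continuous kernel that vanishes at infinity. Indeed, Eq.~(\ref{eq:Hscaled}) is the backward equation of a diffusion $Z_\tau$ that is absorbed at zero, so $H(z,\tau)=\langle H(Z_\tau,0)\rangle$ with $Z_0=z$. The bounded martingale $H^*(Z_\tau)$ converges. Since $H^*$ is strictly monotonic and the diffusion constant is positive for $z>0$, the process tends to $0$ or to $\infty$. The first alternative has probability $H^*(z)/h$, and hence $H\to H^*$. The integral converges as well, because $\partial_\tau\int H\,dz=h-\int H\,dz$.

Next we consider the retarded friction, to first order in $G/\eta$. Here
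\begin{align*}
{\cal O}^{(1)}=-\!\int\! dt'\big[&2\dot u_{t'}\dot\phi_{t'}G+\dot u_{t'}^2(\phi_t-\phi_{t'})G'\big],\\
{\cal O}^{(2)}=-\!\int\! dt'\big[&\dot\phi_{t'}^2G+2\dot u_{t'}\dot\phi_{t'}(\phi_t-\phi_{t'})G'\\
&+\tfrac12\dot u_{t'}^2(\phi_t-\phi_{t'})^2G''\big].
\end{align*}
We use Eq.~(\ref{eq:contr}) and its derivative with respect to $t'$, and note that $\langle\dot\phi_{t'}\phi_{t'}\rangle$ vanishes at this order. Then ${\cal O}^{(1)}$ contributes $-2\Delta''G-(\Delta_1+\Delta')G'$ to $\partial_sG$. The last two terms of ${\cal O}^{(2)}$ contribute $-2\Delta'G'+[\Delta(0)-\Delta]G''$.

The remaining term needs more care, since the cusp of $\Delta$ makes $\partial_tF$ contain a white noise of strength $2\Delta_1\dot u$. The response function is $\eta^{-1}e^{-q^2t/\eta}$. A Fourier component $({\bf p},\Omega)$ of $\dot u$ therefore enters $\langle\dot\phi^2\rangle$ with the factor
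\[
\frac{2\Delta_1/\eta}{({\bf q}+{\bf p}/2)^2+({\bf q}-{\bf p}/2)^2-i\eta\Omega}.
\]
Expanding in $p$ and $\Omega$ and adding the regular part of $\Delta''$ we get
\begin{align}
\int_{\rm shell}\!\langle\dot\phi^2\rangle={}&\frac{\Delta_1\dot u}\eta\int_{\rm shell}\!q^{-2}-\Delta''(0^+)\dot u^2ds\nonumber\\
&+\Delta_1\Big(\frac{\nabla^2\dot u}{4\eta}-\frac{\ddot u}2\Big)ds .
\label{eq:phidot}
\end{align}
The first term only shifts $f_{\text c}$. The term $\nabla^2\dot u$ is a retarded elasticity, which can be traded for retarded friction~\cite{JS16}. We eliminate it with the equation of motion. This replaces $\nabla^2\dot u$ by $\eta\ddot u$ and changes $F$ and $H$ by amounts of relative order $G/\eta$, which do not affect the linear flow of $G$. The last line of Eq.~(\ref{eq:phidot}) becomes $-\Delta_1\ddot u\,ds/4$. Finally,
\[
\int dt'\,\ddot u_{t'}G=G(0)\dot u_t+\int dt'\,\dot u_{t'}^2G' .
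\]
Collecting all terms we obtain
\begin{align}
\partial_sG={}&[\Delta(0)-\Delta]G''-\big(3\Delta'+\tfrac54\Delta_1\big)G'\nonumber\\
&-[2\Delta''+\Delta''(0^+)]G,\label{eq:Gflow}\\
\partial_s\eta={}&-\Delta''(0^+)\eta-\tfrac14\Delta_1G(0).\nonumber
\end{align}

The sum rule provides a check. Integration of Eqs.~(\ref{eq:Hflow}) and (\ref{eq:Gflow}) gives
\[
\partial_s\!\int\! H\,dw=\Delta_1h,\qquad\partial_s\bar\eta=-\Delta''(0^+)\bar\eta-\Delta_1G(0).
\]
At high frequencies the kernels act as a mass $m=h/v+vG(0)$. The shell thus adds $\int_{\rm shell}\Delta_1v/[\eta(q^2+m)]-\Delta''(0^+)v^2ds$ to $\langle\dot u^2\rangle$. Inserting this into Eq.~(\ref{eq:sumrule}) reproduces both relations at linear order.

For $\Gamma(z)=WG/\eta$, Eq.~(\ref{eq:Gflow}) becomes
\begin{equation}
\partial_\tau\Gamma=[(1-y)\Gamma'+V\Gamma]',\qquad V=z-2y'-\tfrac54 .
\label{eq:Gamma}
\end{equation}
This is a Fokker-Planck equation with a confining drift and a leak at the origin, $\partial_\tau\int\Gamma=-\frac34\Gamma(0)$. Its slowest mode is positive and decays as $e^{-\lambda_0\tau}$, with $\lambda_0=3\Gamma(0)/(4\int\Gamma)>0$. The retarded friction is therefore irrelevant.

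To bound $\lambda_0$, define a positive trial function by $(1-y)\Gamma'+V\Gamma=j\Gamma$. It is regular at the origin if $j(0)=3/4$. The right side of Eq.~(\ref{eq:Gamma}) then equals $-\lambda(z)\Gamma$, where
\begin{equation}
\lambda(z)=-j'+\frac{j\,(V-j)}{1-y}.
\label{eq:local}
\end{equation}
Projection on the positive left eigenfunction shows that $\lambda_0$ is a weighted mean of $\lambda(z)$. We take $j=\frac34e^{-z/2}$ for $z\le3$ and $j=\frac32e^{-3/2}/(z-1)$ for $z\ge3$. The resulting $\lambda(z)$ is nearly constant (Table~\ref{tab:functions}). Its maximum is $\lambda(0)=13/32$, and its two minima are $0.328$ near $z=1.3$ and $0.327$ near $z=6$. Hence $0.32<\lambda_0<0.41$. The weight vanishes as $z^{3/4}$ at the origin, and the table gives the estimate $\lambda_0\approx0.34$. Since $W\propto\Lambda^{-\epsilon/3}$, the correction exponent is
\begin{equation}
\omega=\frac{\lambda_0}3\,\epsilon+O(\epsilon^2)\approx0.11\,\epsilon .
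\label{eq:omega}
\end{equation}
The corrections from a shift of $s$ in Eq.~(\ref{eq:fp}) decay much faster, with the exponent $\epsilon$. For the asymptotic behavior we may now set $G=0$.

\section{Below the upper critical dimension}

We stop the flow at a scale $\Lambda$ and treat the remaining modes to first order. The natural dimensionless variables are
\begin{equation}
a=\frac{\eta v}{W\Lambda^2},\qquad b=\frac h{v\Lambda^2},\qquad g=\frac16\frac{d\ln s}{d\ell}.
\label{eq:ab}
\end{equation}
For $D<4$ the coupling $g$ tends to $\epsilon/6$. We also need the transforms
\[
c(k)=\int_0^\infty\! y''\cos kz\,dz,\quad P_c+iP_s=\int_0^\infty\! Pe^{ikz}dz .
\]
The Fourier transform of $y(|z|)$ is $2(1-c)/k^2$.

Linearize Eq.~(\ref{eq:interface}) around $u=vt$. At the frequency $vk/W$ the inverse response function is $q^2+\Lambda^2M$, with
\begin{equation}
M(k)=b\,(1-P_c-iP_s)-ika .
\end{equation}
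We insert the resulting variance of $\dot u$ into Eq.~(\ref{eq:sumrule}). To this order the loop may be evaluated in four dimensions, and with $r=q^2/\Lambda^2$ we find
\begin{equation}
\frac f{W\Lambda^2}=a-b+g\,\frac{2a}\pi\int_0^\infty\! dk\,(1-c)\int_0^1\!\frac{r\,dr}{|r+M|^2}.
\label{eq:raw}
\end{equation}
If $1-c$ is replaced by $1$ and $M$ by $b-ika$, the coefficient of $g$ becomes $\int_0^1r\,dr/(r+b)=1+b\ln b+O(b^2)$. The constant completes the threshold $f_{\text c}$. In the difference between the two integrals the cutoff can be removed, using
\[
\int_0^1\!\frac{r\,dr}{|r+M|^2}\to-{\cal L}(M),\qquad{\cal L}(M)=\frac{{\rm Im}(M\ln M)}{{\rm Im}\,M}.
\]
The result is
\begin{equation}
\delta f=W\Lambda^2\,[a-b+g\,\Phi(a,b)],
\label{eq:eos}
\end{equation}
with the absolutely convergent integral
\[
\Phi=b\ln b+\frac{2a}\pi\int_0^\infty\!dk\,\big[{\cal L}(b-ika)-(1-c){\cal L}(M)\big].
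\]

Multiplying $a$ and $b$ by a common factor adds its logarithm to ${\cal L}$. Moreover $\frac2\pi\int_0^\infty c\,dk=y''(0)=\frac23$. With $\theta=b/(a+b)$ it follows that
\begin{equation}
\Phi=\big(\tfrac23a+b\big)\ln(a+b)+a\,\Phi(1,0)+(a+b)\,U(\theta),
\label{eq:split}
\end{equation}
where
\begin{equation}
U(\theta)=\Phi(1-\theta,\theta)-(1-\theta)\,\Phi(1,0)
\label{eq:U}
\end{equation}
vanishes at $\theta=0$ and $\theta=1$.

The logarithm provides a second check. By Eq.~(\ref{eq:fp}), $\partial_\ell\ln\eta=-\frac43g$ and $\partial_\ell\ln W=2g$, whereas $\partial_\ell\ln(a+b)=2+O(g)$. The right side of Eq.~(\ref{eq:eos}) is thus independent of $\ell$ to order $g$, separately for the term in $\eta v$ and for the term in $h/v$.

We may therefore choose $\Lambda$ such that $a+b=1$, and we put $R\propto W\Lambda^2$. Equations~(\ref{eq:fp}) and (\ref{eq:ab}) then express $v$ and $h$ by $R$ and $\theta$. The term $a\,\Phi(1,0)$ only rescales $\eta$. The same is true of higher-loop corrections to the kernels. By invariance under a rescaling of time, they merely multiply $\eta v$ and $hW/v$ by constants $1+O(\epsilon)$. With two non-universal metric factors $c_\rho$ and $c_h$ we arrive at the equation of state
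\begin{align}
\ra&=R^{\beta}(1-\theta),\nonumber\\
c_h\,h&=R^{\sigma}\,\theta(1-\theta),\label{eq:param}\\
c_\rho\,\delta\rho&=R\Big[1-2\theta+\frac\epsilon6\,U(\theta)+O(\epsilon^2)\Big].\nonumber
\end{align}
The active and the absorbing phase at zero field correspond to $\theta=0$ and $\theta=1$. The parametrization is modeled on that of directed percolation, where $U$ is absent through second order in $\epsilon$~\cite{JKO}.

The exponents in Eq.~(\ref{eq:param}) are the known $\beta=1-\epsilon/9$ and
\begin{equation}
\sigma=\beta+2\nu_\perp=2+\epsilon/18+O(\epsilon^2),
\end{equation}
where $\nu_\perp=1/2+\epsilon/12$ is the correlation length exponent. This value of $\sigma$ also follows from the scaling law $\sigma=D\nu_\perp+\nu_\parallel(1-\delta)$~\cite{LH2} with the survival exponent $\delta$ of depinning~\cite{LDW}. It differs from the expression $D\nu_\perp+\nu_\parallel-\beta=2+O(\epsilon^2)$ proposed for a uniformly activated interface~\cite{PURRELLO}.

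Next we calculate the ratio of the zero-field susceptibilities $\chi_\pm$ at $\pm|\delta\rho|$. Set $c_\rho|\delta\rho|=c_h=1$. For $\theta\to1$ one has $R\to1$ and $\ra/h\to1$. For $\theta\to0$ one has $h\simeq\theta$ and $R\simeq1+[2-\epsilon U'(0)/6]\theta$. Therefore
\begin{equation}
\frac{\chi_+}{\chi_-}=2\beta-1-\frac\epsilon6\,U'(0)+O(\epsilon^2).
\label{eq:ratio1}
\end{equation}

To find $U'(0)$ we expand $\Phi(1,b)$ for small $b$, cutting off the $k$ integral at $K\to\infty$. Elementary integration gives
\[
\frac2\pi\int_0^K\!dk\,[{\cal L}(b-ik)-\ln k]=b\Big(1+\ln\frac Kb\Big),
\]
and to first order in $b$
\[
{\cal L}(M)-\ln k=\frac bk\Big[P_s+\frac\pi2(1-P_c)\Big].
\]
Since $(1-c)/k$ is the sine transform of $-y'$, the term with $P_s$ can be evaluated by Parseval's theorem. We get $\Phi(1,b)\simeq\Phi(1,0)+(1-J)b$ with
\begin{align}
J={}&-\int_0^\infty y'P\,dz\nonumber\\
&+\lim_{K\to\infty}\Big[\int_0^K\frac{dk}k(1-c)(1-P_c)-\ln K\Big].
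\label{eq:J}
\end{align}
Comparison with Eq.~(\ref{eq:split}) yields $U'(0)=\frac13-J$.

The integrals were evaluated by the trapezoidal rule with step $1/2$ and end-point corrections. For $k>3$ we used $c\simeq1/(6k^2)$, $P_c\simeq C/(3k^2)$ and $P_s\simeq C/k$. The same rule reproduces the exact identities $\int y''=1$ and $\int zP=\int P$ to four decimals. The two lines of Eq.~(\ref{eq:J}) are $0.504$ and $-0.203$, so $J\approx0.30$ and
\begin{equation}
\frac{\chi_+}{\chi_-}=1-\frac{5-3J}{18}\,\epsilon+O(\epsilon^2)\approx1-0.228\,\epsilon .
\label{eq:ratio2}
\end{equation}
The corresponding result for directed percolation is $1-\epsilon/3$~\cite{JKO}.

The function $U$ is small, with $U'(0)\approx0.03$ and $U(1/2)\approx0.008$. To this order, most of the difference between the two equations of state comes from the exponents. The first order should not be expected to be accurate in $D=3$, where it gives $\beta=0.889$ against the measured $0.840\pm0.012$~\cite{CTTP}.

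\section{At the upper critical dimension}

For $D=4$ one has $s\propto\ell$, and the coupling $g=1/(6\ell)$ vanishes asymptotically. The one-loop flow therefore determines the leading logarithms exactly. Equation~(\ref{eq:eos}) reduces to
\begin{equation}
\delta f=\eta v-\frac{hW}v,\qquad\eta\propto\ell^{-2/9},\quad W\propto\ell^{1/3}.
\end{equation}
The condition $a+b=1$ reads $W\Lambda^2=(\delta f^2+4\eta Wh)^{1/2}$, so that $\ell\simeq\frac14|\ln(\delta\rho^2+h)|$. Solving for $v$ we obtain
\begin{align}
\ra&\simeq(c_hh)^{1/2}\,\ell^{5/18}\Big[\frac x2+\sqrt{1+\frac{x^2}4}\,\Big],\nonumber\\
x&=c_\rho\,\delta\rho\,(c_hh)^{-1/2}\,\ell^{-1/18}.
\label{eq:eos4}
\end{align}
In the notation of~\cite{CTTP}, $\ra\sim\delta\rho\,|\ln\delta\rho|^{\text B}$ at zero field and $\ra\sim h^{1/2}|\ln h|^{\Sigma}$ at the critical density. Thus
\begin{equation}
{\text B}=\frac29,\qquad\Sigma=\frac5{18}.
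\end{equation}
The first value is the depinning result of Fedorenko and Stepanow~\cite{FS}. The zero-field susceptibility diverges as $|\delta\rho|^{-1}\big|\ln|\delta\rho|\big|^{1/3}$.

We now turn to the fluctuations, which are given by the mode $q=0$ of the linearized equation. For later use we keep the kernels general. Let $\hat\Delta(k)$ be the Fourier transform of $\Delta$, let $\hat H(k)=\int_0^\infty He^{ikw}dw$, and put $\varphi=\hat H/\hat H(0)$. At the frequency $vk$ the inverse response is $-ivk(\eta+\hat H/v^2)$. With $\theta=\hat H(0)/[\eta v^2+\hat H(0)]$, which agrees with the previous definition, we get
\begin{align}
\Delta\ra&=\frac{\Delta(0)}{\eta^2}\,{\cal D}(\theta),\label{eq:fluc}\\
{\cal D}(\theta)&=(1-\theta)^2\int\frac{dk}{2\pi}\,\frac{\hat\Delta(k)/\Delta(0)}{|1-\theta+\theta\varphi|^2}.\nonumber
\end{align}
By Eq.~(\ref{eq:fp}) the prefactor grows as $s^{-1/3+4/9}$. Hence in four dimensions
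\begin{equation}
\Delta\ra\propto\ell^{1/9}\,{\cal D}(\theta),\qquad1-2\theta=\frac x{\sqrt{4+x^2}}.
\label{eq:fluc4}
\end{equation}
The fluctuations diverge at the critical point. This factor is missing from the scaling ansatz used in~\cite{CTTP,CLG}, which describes a finite jump. Table~\ref{tab:logs} collects the exponents.

To compare ${\cal D}$ with mean-field theory, consider $E=1/(1-\theta+\theta\varphi)$. For decreasing $H$ the inverse response has a positive real part in the upper half plane, so $E$ is analytic there. The Kramers-Kronig relation $E(0)-E(\infty)=\pi^{-1}\!\int dk\,{\rm Im}E/k$ gives
\[
\int\frac{dk}{2\pi}\,\frac{2\,{\rm Im}\,\varphi}k\,|E|^2=\frac1{1-\theta}.
\]
Consequently
\begin{align}
{\cal D}(\theta)&=1-\theta+(1-\theta)^2\int\frac{dk}{2\pi}\,N\,|E|^2,\nonumber\\
N(k)&=\frac{\hat\Delta(k)}{\Delta(0)}-\frac{2\,{\rm Im}\,\varphi(k)}k .
\label{eq:D}
\end{align}
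If $H$ is proportional to $\Delta'$, as it is for the bare kernels, then $N=0$ and one recovers the mean-field function $1-\theta$. At the fixed point this proportionality fails, since $P\propto1-z/3+\dots$ whereas $y''\propto1-z/4+\dots$. In units of $W$ one has $N=2(P_c-c)/k^2$ and $\varphi=[P_s+i(1-P_c)]/k$.

The scaling function in $D=4$ is thus universal but differs from the mean-field one. The difference is small. Table~\ref{tab:functions} gives ${\cal D}(0)/{\cal D}(1/2)\approx1.99$ instead of~$2$.

\section{Above the upper critical dimension}

For $D>4$ the flow stops at a finite value $s_\infty$ and $g$ tends to zero. The equation of state involves the kernels only through their integrals, so it takes the mean-field form. The fluctuations depend on the shapes of the kernels, which now retain microscopic information.

We show this for weak noise and $\mu=\kappa$. Choose units with $\kappa=1$ and let $\alpha=s_\infty\Delta_0$. To first order in $\alpha$, Eqs.~(\ref{eq:known}) and (\ref{eq:Hflow}) with the initial values~(\ref{eq:bare}) give
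\[
\Delta'\propto e^{-w}-4\alpha e^{-2w},\qquad H\propto e^{-w}-2\alpha e^{-2w}.
\]
Hence
\[
N=-4\alpha\Big[\frac1{4+k^2}-\frac1{2(1+k^2)}\Big].
\]
In Eq.~(\ref{eq:D}) it suffices to use $\varphi=1/(1-ik)$, for which $|E|^2=(1+k^2)/[1+(1-\theta)^2k^2]$. The integral is elementary and yields
\begin{equation}
{\cal D}(\theta)=(1-\theta)\Big[1-\frac{\alpha\,\theta}{3-2\theta}+O(\alpha^2)\Big].
\end{equation}
The ratio ${\cal D}(0)/{\cal D}(1/2)=2+\alpha/2+O(\alpha^2)$ compares the limits of $\Delta\ra$ along the lines $h=0$ and $\delta\rho=0$. It contains no metric factor, yet it depends on the noise strength and on the cutoff. The mean-field scaling function of the fluctuations is therefore only an approximation above $D_{\text c}$, even arbitrarily close to the transition.

\section{Conclusions}

We renormalized the conjugated field of the Manna class as a memory kernel and found its fixed-point shape, Eq.~(\ref{eq:P}). It determines the equation of state~(\ref{eq:param}) and the amplitude ratio~(\ref{eq:ratio2}) to first order in $\epsilon$. In four dimensions it gives the asymptotic scaling forms~(\ref{eq:eos4}) and (\ref{eq:fluc4}), in which no exponent has to be fitted.

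The logarithmic exponents are the same for all models that flow to the depinning fixed point. The approach to this limit can be very slow. In $D=4$ the retarded friction decays as $\ell^{-\lambda_0/3}\approx\ell^{-0.11}$, with a model-dependent amplitude. Such a correction can hardly be told apart from a change of the exponents in Table~\ref{tab:logs}. This is a plausible origin of the discrepancy between the CTTP and the CLG reported in~\cite{CTTP}, although we have not calculated the amplitude for either model. For the same reason, the close agreement of $\Sigma=5/18$ with the CTTP estimate may be partly accidental. The flow at large retarded friction and the second order in $\epsilon$ remain open.

\begin{table}[h]
\caption{The fixed-point functions, the local rate $\lambda(z)$ of Eq.~(\ref{eq:local}), and the transforms used in the quadratures.}
\label{tab:functions}
\begin{tabular}{cccccc}
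\hline
$z$ & $y$ & $-y'$ & $y''$ & $P$ & $\lambda$\\
\hline
0   & 1      & 1      & 0.6667 & 0.7000 & 0.406\\
0.5 & 0.5796 & 0.6894 & 0.5718 & 0.5765 & 0.354\\
1   & 0.3017 & 0.4321 & 0.4540 & 0.4423 & 0.331\\
1.5 & 0.1370 & 0.2381 & 0.3207 & 0.3070 & 0.330\\
2   & 0.0525 & 0.1107 & 0.1913 & 0.1856 & 0.341\\
2.5 & 0.0164 & 0.0418 & 0.0912 & 0.0938 & 0.352\\
3   & 0.0041 & 0.0124 & 0.0333 & 0.0383 & 0.354\\
3.5 & 0.0008 & 0.0028 & 0.0091 & 0.0124 & 0.338\\
4   & 0.0001 & 0.0005 & 0.0019 & 0.0031 & 0.332\\
\hline
\end{tabular}

\medskip
\begin{tabular}{ccccccc}
\hline
$k$ & 0.5 & 1 & 1.5 & 2 & 2.5 & 3\\
\hline
$c$   & 0.8227 & 0.4504 & 0.1553 & 0.0338 & 0.0138 & 0.0157\\
$P_c$ & 0.8201 & 0.4514 & 0.1707 & 0.0568 & 0.0313 & 0.0250\\
$P_s$ & 0.4387 & 0.6035 & 0.5206 & 0.3801 & 0.2858 & 0.2341\\
\hline
\end{tabular}
\end{table}

\begin{table}[h]
\caption{Powers of the logarithm in $D=4$. The CTTP and CLG columns are the single-model fits quoted in~\cite{CTTP}; see~\cite{LH1} for a later joint fit. The symbol $^\ast$ marks a value assumed in the fit.}
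\label{tab:logs}
\begin{tabular}{lccc}
\hline
Quantity & Theory & CTTP & CLG\\
\hline
$\ra$ at $h=0$ (B) & $2/9$~\cite{FS} & 0.15 & 0.24\\
$\ra$ at $\delta\rho=0$ ($\Sigma$) & $5/18$ & 0.28 & 0.45\\
scaling argument of $\ra$ & $-1/18$ & $-0.12$ & $-0.17$\\
scaling argument of $\Delta\ra$ & $-1/18$ & $-0.10$ & $-0.39$\\
prefactor of $\Delta\ra$ & $1/9$ & $0^\ast$ & $0^\ast$\\
$\chi$ at $h=0$ & $1/3$ & & \\
\hline
\end{tabular}
\end{table}

\end{document}
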